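# A short proof of the prophet inequality for $k$-fold matroid unions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Gravin, Pollner, Rubinstein, Wang, Weinberg and Zhang proved a $(1-O(\sqrt{\log k/k}))$-competitive prophet inequality for the $k$-fold union of any matroid. Their proof rests on a bicriterion concentration inequality, which they obtain by the entropy method. We give a short proof that needs neither: it uses Harris's inequality and one Chernoff bound on the total number of active elements. We also prove the bicriterion inequality separately, with a better exponent, by a few lines of induction. Finally, we extend our argument to obtain the ratio $1-6/\sqrt k$ for any fixed arrival order.

## 1. Background and results

Let $M$ be a matroid on a finite set $E$, with rank function $\operatorname{rk}$. Call a set *colourable* if it can be partitioned into $k$ independent sets, some possibly empty. The colourable sets are the independent sets of the *$k$-fold union* $M^k$.

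In the *prophet problem*, the elements have independent values $v_e\ge0$ with known distributions. They arrive one at a time, and each must be accepted or rejected on arrival. The accepted set must be colourable. An algorithm is *$c$-competitive* if its expected total value is at least $c$ times the expected maximum value of a colourable set.

An *online contention resolution scheme* (OCRS) is given a point $x$ in the convex hull of the indicator vectors of colourable sets. Each element $e$ is independently *active* with probability $x_e$, and the scheme accepts a colourable set of active elements online. It is *$c$-selectable* if it accepts each $e$ with probability at least $cx_e$.

An *almighty* adversary chooses the arrival order knowing all random outcomes, including the algorithm's coins. A *fixed-order* adversary chooses the order in advance and need not reveal it.

### Previous results

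For $k$-uniform matroids, Hajiaghayi, Kleinberg and Sandholm [8] obtained the ratio $1-O(\sqrt{\log k/k})$. Alaei [1] obtained $1-O(1/\sqrt k)$, which is the optimal rate. Dinev and Weinberg [6] showed that an OCRS facing the almighty adversary must lose $\Omega(\sqrt{\log k/k})$.

For general $k$-fold unions, the best result I know is that of Alon et al. [2]. They give an OCRS and a prophet inequality with guarantee $1-O(\sqrt{\log k/k})$ against the almighty adversary. Their proof has three steps:

1. Define an occupancy function for each element and establish its properties.
2. Adapt the chain decomposition of Feldman, Svensson and Zenklusen [7] to control expected occupancies.
3. Convert these expectations into tail bounds with a new bicriterion concentration inequality. This is proved from a modified logarithmic Sobolev inequality and a differential inequality.

I know of no other proof of their prophet inequality or their concentration inequality. They ask whether the ratio can be improved to $1-O(1/\sqrt k)$.

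### What is new

The main contribution is a simpler proof of each of the two results in the title of [2], at full strength. Their lower bound for matroids of large girth is a separate result and is not treated here.

**Theorem 1.** *For every matroid $M$ and every $k\ge2$, the union $M^k$ has a $c$-selectable OCRS and a $c$-competitive prophet inequality against the almighty adversary, where*
$$c=1-\sqrt{\frac{\ln k}{k}}-\frac1{\sqrt k}.$$

We keep the recursion of [7] and the parallel copies of [2]. The three steps above are replaced by Lemma 4 below.

The idea is as follows. If the recursion gets stuck in a matroid of rank $r$, we obtain $r$ increasing events, each of probability greater than $\delta$, that together force $kr$ elements to be present. Harris's inequality says this has probability greater than $\delta^r$. Chernoff's bound says it has probability at most $\delta^r$.

**Theorem 2.** *Let $f:\{0,1\}^n\to\mathbb R$ be nondecreasing and $1$-Lipschitz in the Hamming metric. Let $X$ and $Y$ each have independent coordinates, with $X_i\sim\operatorname{Ber}(p_i)$ and $Y_i\sim\operatorname{Ber}(bp_i)$, where $0<b<1$. If $\lambda>0$ satisfies $b(\exp(\lambda)-1)\le\lambda$, then for all $t>0$,*
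$$\Pr\big[f(Y)\ge \mathbb E f(X)+t\big]\le \exp(-\lambda t).$$

For $b=\exp(-s)$ we may take $\lambda=s$, because $1-\exp(-s)\le s$. This gives the bicriterion inequality of [2], without their restriction $s\le1$. The largest admissible $\lambda$ is $(2-o(1))s$ as $s\to0$.

The method also answers the question of [2] for fixed arrival orders.

**Theorem 3.** *Against a fixed-order adversary, every $k$-fold union has a $(1-6/\sqrt k)$-selectable OCRS and a $(1-6/\sqrt k)$-competitive prophet inequality.*

The proofs of Theorems 1 and 2 are independent of each other. Theorem 3 is an addition, and it alone uses a theorem on log-concave polynomials.

## 2. Proof of Theorem 1

We use two classical facts.

* **Matroid union** (see [10, Chapter 42]). The $k$-fold union of a matroid is a matroid.
* **Harris's inequality** [9]. If a random set contains its elements independently, then increasing events $B_1,\dots,B_r$ satisfy $\Pr[\bigcap_i B_i]\ge\prod_i\Pr[B_i]$.

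The second follows by iterating $\mathbb E[gh]\ge\mathbb Eg\,\mathbb Eh$ for nondecreasing $g,h$. For one coordinate, the difference of the two sides is $p(1-p)(g(1)-g(0))(h(1)-h(0))\ge0$. For more coordinates, condition on the last one and use induction.

### Setup

Loops have $x_e=0$, so we delete them. Fix $b\in(0,1)$ and put
$$\delta=\big(b\exp(1-b)\big)^k .$$
Toss an independent coin for each element, with heads probability $b$. Let $R$ be the set of active elements whose coin shows heads. Only elements of $R$ will be accepted. A colourable set has at most $k\operatorname{rk}(T)$ elements in $T$, so
$$\mathbb E|R\cap T|\le bk\operatorname{rk}(T)\qquad\text{for all }T\subseteq E. \tag{1}$$

Enlarge $M$ by adding, for each $e\in E$, a set $e^*$ of $k$ new elements parallel to $e$. We call them *placeholders*. They never belong to $R$. For $I\subseteq E$, write $I^*=\bigcup_{e\in I}e^*$. If $I$ is independent in $M$, then $I^*$ is colourable: give the $k$ placeholders of each element different colours.

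Throughout, $\operatorname{span}$ is taken in the $k$-fold union of the enlarged matroid, and *closure* is taken in the original matroid $M$.

### The key lemma

**Lemma 4.** *If $E\ne\emptyset$, then $M$ has an independent set $I$, with closure $F\neq E$, such that*
$$\Pr\big[e^*\subseteq\operatorname{span}(R\cup I^*)\big]\le\delta\qquad\text{for all }e\in E\setminus F .$$

*Proof.* Suppose not. Start with $I=\emptyset$ and repeatedly add an element outside the closure of $I$ that violates the inequality. This produces a basis $e_1,\dots,e_r$ of $M$, with $r\ge1$, such that each of the increasing events
$$B_i=\big\{e_i^*\subseteq\operatorname{span}(R\cup e_1^*\cup\dots\cup e_{i-1}^*)\big\}$$
has probability greater than $\delta$.

If all the $B_i$ occur, then $R$ spans $e_1^*$, hence also $e_2^*$, and so on. Thus $R$ spans the colourable set $e_1^*\cup\dots\cup e_r^*$, which forces $|R|\ge kr$. By Harris's inequality,
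$$\Pr[|R|\ge kr]>\delta^r .$$
On the other hand, Markov's inequality, independence and (1) give the Chernoff bound
$$\Pr[|R|\ge kr]\le b^{kr}\,\mathbb E\, b^{-|R|}\le b^{kr}\exp\big((b^{-1}-1)\,\mathbb E|R|\big)\le b^{kr}\exp\big((1-b)kr\big)=\delta^r .$$
This is a contradiction. ∎

### The scheme

If $E=\emptyset$, there is nothing to do. Otherwise take $I$ and $F$ from Lemma 4. They depend only on the distribution of $R$. Run the following two rules side by side.

* **Inside $F$:** use the scheme recursively for the restriction $M|F$ and the random set $R\cap F$. This instance is smaller and still satisfies (1). No new coins are tossed.
* **Outside $F$:** let $A$ be the set accepted so far from $E\setminus F$. Accept an arriving $e\in R\setminus F$ if $A\cup\{e\}\cup I^*$ is colourable.

**Feasibility.** The set $A\cup I^*$ is always colourable. In any colouring of it, each of the $k$ classes contains exactly one placeholder of each element of $I$. The part of each class that lies in $A$ is therefore independent in the contraction $M/F$. By induction, the elements accepted inside $F$ split into $k$ independent sets of $M|F$. Joining these one-to-one with the $k$ parts of $A$ gives $k$ independent sets of $M$.

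**Selectability.** We show that each $e$ has a *bad event*, determined by $R\setminus\{e\}$ and of probability at most $\delta$, with the following property: if $e\in R$ and the bad event does not occur, then $e$ is accepted in every arrival order.

For $e\in F$ this holds by induction. Suppose $e\in R\setminus F$ is rejected in some order. At that moment $e\in\operatorname{span}(A\cup I^*)$ and $A\subseteq R\setminus\{e\}$. Swapping $e$ with any one of its placeholders is an automorphism that fixes $A\cup I^*$, so this set spans all of $e^*$. Hence
$$e^*\subseteq\operatorname{span}\big((R\setminus\{e\})\cup I^*\big).$$
Take this as the bad event. By Lemma 4, its probability is at most $\delta$.

Let $H_e$ be the event that the coin of $e$ shows heads and its bad event does not occur. It depends only on the coins and on the activity of the other elements. When $H_e$ occurs and $e$ is active, $e$ is accepted in every order. Moreover,
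$$\Pr[H_e]\ge b(1-\delta).$$
Choose $b=1-\varepsilon$ with $\varepsilon=\sqrt{(\ln k)/k}$. Since $\ln(1-\varepsilon)+\varepsilon\le-\varepsilon^2/2$, we have $\delta\le\exp(-k\varepsilon^2/2)=1/\sqrt k$. So $\Pr[H_e]\ge c$, and the scheme is $c$-selectable against the almighty adversary.

### The prophet inequality

We recall the standard reduction [7]. Let $\mathrm{OPT}$ be a colourable set of maximum value, and put $x_e=\Pr[e\in\mathrm{OPT}]$. Call $e$ active when $v_e$ is in the top $x_e$-quantile of its distribution, breaking ties at random, and run the scheme.

Among events of probability $x_e$, the top quantile carries the largest expected value of $v_e$. Also, $H_e$ is independent of the value and activity of $e$. So the expected reward is at least
$$\sum_e\Pr[H_e]\;\mathbb E\big[v_e\mathbf 1_{e\text{ active}}\big]\ \ge\ c\sum_e\mathbb E\big[v_e\mathbf 1_{e\in \mathrm{OPT}}\big].$$
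This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We integrate one coordinate at a time, as in the usual proof of the Azuma–Hoeffding inequality. The thinning by $b$ absorbs the error that would otherwise accumulate at each step.

We claim that
$$\mathbb E\exp(\lambda f(Y))\le\exp(\lambda\,\mathbb Ef(X)). \tag{2}$$
This is trivial for $n=0$. For $n\ge1$, put $g(y)=\mathbb Ef(X_1,\dots,X_{n-1},y)$ and $d=g(1)-g(0)$. The assumptions on $f$ give $0\le d\le1$. By convexity,
$$b(\exp(\lambda d)-1)\le bd(\exp(\lambda)-1)\le\lambda d .$$
Applying the induction hypothesis for each value of $Y_n$, we get
$$
\begin{aligned}
\mathbb E\exp(\lambda f(Y))&\le\mathbb E\exp(\lambda g(Y_n))\\
&=\exp(\lambda g(0))\,\big(1+p_nb(\exp(\lambda d)-1)\big)\\
&\le\exp\big(\lambda g(0)+\lambda p_nd\big)=\exp(\lambda\,\mathbb Ef(X)).
\end{aligned}
$$
This proves (2), and Markov's inequality gives the theorem. ∎

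## 4. Removing the logarithm for fixed orders

We keep the recursion of Section 2, but start the greedy rule from a random set instead of the empty set. This is the *simulate-then-replace* method of Aminian, Niazadeh and Nuti [3], who used it for uniform matroids and several other constraints.

We need one published result. Anari, Liu, Oveis Gharan and Vinzant [4], and independently Brändén and Huh [5], proved that for a matroid $K$ on $n$ elements the polynomial $\sum_{S\text{ independent}}y^{n-|S|}\prod_{i\in S}z_i$ is completely log-concave. We use only the following special case, obtained by setting $y=1$.

> **Log-concavity theorem.** For every matroid $K$, the function $\ln\sum_{S\text{ independent in }K}\prod_{i\in S}z_i$ is concave on the nonnegative orthant.

Theorem 3 is trivial for $k\le36$, so assume $k>36$. Use the setup of Section 2 with
$$\varepsilon=1/\sqrt k,\qquad b=1-2\varepsilon .$$
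Let $\rho$ be the rank function of the $k$-fold union of the enlarged matroid. Given $I$, define
$$\gamma_e(S)=\rho(S\cup I^*\cup e^*)-\rho(S\cup I^*).$$
This is the complement of the occupancy used in [2]. It is nonincreasing in $S$ by submodularity.

**Step 1: choosing $I$.** We claim that $M$ has an independent set $I$, with closure $F\ne E$, such that
$$\Pr[\gamma_e(R)\le\varepsilon k]\le\exp(-1/2)\qquad\text{for all }e\in E\setminus F. \tag{3}$$
Otherwise, as in Lemma 4, we build a basis $e_1,\dots,e_r$ and $r$ increasing events that hold simultaneously with probability greater than $\exp(-r/2)$. When they all hold, adding $e_1^*,\dots,e_r^*$ to $R$ in turn raises the rank by at most $\varepsilon k$ each time. The final rank is at least $kr$, so $|R|\ge(1-\varepsilon)kr$.

However, Markov's inequality for $(1+\varepsilon)^{|R|}$ gives
$$\Pr[|R|\ge(1-\varepsilon)kr]\le\exp\Big(kr\big[\varepsilon(1-2\varepsilon)-(1-\varepsilon)\ln(1+\varepsilon)\big]\Big)\le\exp(-r/2),$$
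where we used $\ln(1+\varepsilon)\ge\varepsilon-\varepsilon^2/2$ and $k\varepsilon^2=1$. This contradiction proves (3).

**Step 2: the scheme.** Recurse inside $F$ as before. Let $\mu$ be the law of $R\setminus F$ conditioned on $(R\setminus F)\cup I^*$ being colourable. This event has positive probability because $b<1$.

Before any arrival, draw an independent sample $A\sim\mu$. When $e\in E\setminus F$ arrives:

1. Remove $e$ from $A$ if it is present.
2. If $e\in R$ and $A\cup\{e\}\cup I^*$ is colourable, accept $e$ and add it to $A$.

Accepted elements stay in $A$, and $A\cup I^*$ stays colourable. Feasibility therefore follows as in Section 2.

Since the order is fixed, the event $e\in R$ is independent of the state just before $e$ arrives. The update thus resamples the membership of $e$ from its conditional law under $\mu$, given all other memberships. Hence $A\sim\mu$ before every arrival.

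**Step 3: there is usually room.** Fix $e\in E\setminus F$. Let $A\sim\mu$, and put $\gamma=\gamma_e(A)$ and $h=\Pr[\gamma\ge1]$. We show that $h\ge1-4\varepsilon$.

The law $\mu$ is obtained by conditioning on a decreasing event. Harris's inequality applies equally to two decreasing events, so by (3),
$$\Pr[\gamma>\varepsilon k]\ \ge\ \Pr[\gamma_e(R\setminus F)>\varepsilon k]\ \ge\ \Pr[\gamma_e(R)>\varepsilon k]\ >\ \tfrac13. \tag{4}$$

For $J\subseteq e^*$, symmetry of the placeholders shows that $A\cup I^*\cup J$ is colourable exactly when $|J|\le\gamma$. Let $K$ be the matroid obtained from the enlarged union by contracting $I^*$ and restricting to $(E\setminus F)\cup e^*$. Evaluate its independent-set polynomial at $z_a=bx_a/(1-bx_a)$ for $a\in E\setminus F$, and at $z_a=t$ for $a\in e^*$. Up to a positive constant factor, the result is
$$G(t)=\mathbb E\sum_{j=0}^{\gamma}\binom kj t^j .$$
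So $\ln G$ is concave on $[0,\infty)$. Since $G(0)=1$ and $G'(0)=kh$, we obtain
$$\ln G(t)\le kht .$$

Take $t=\varepsilon/2$. A variable $W\sim\operatorname{Bin}(k,t/(1+t))$ has mean at most $\varepsilon k/2$, so $\Pr[W\le\varepsilon k]\ge1/2$. Together with (4), this gives
$$G(t)\ge\frac13\sum_{0\le j\le\varepsilon k}\binom kjt^j=\frac13(1+t)^k\Pr[W\le\varepsilon k]\ge\frac16(1+t)^k .$$
Comparing the two bounds on $G$,
$$h\ge\frac{\ln(1+t)}t-\frac{\ln6}{kt}\ge1-\frac\varepsilon4-2\varepsilon\ln6\ge1-4\varepsilon .$$

**Step 4: conclusion.** If $\gamma_e(A)\ge1$, then $A\cup\{e\}\cup I^*$ is colourable. This is immediate when $e\in A$, and otherwise follows by swapping $e$ with a placeholder.

Let $H_e$ be the event that the coin of $e$ shows heads and $\gamma_e(A)\ge1$ just before $e$ arrives. It depends only on the scheme's randomness and the activity of earlier elements. When it occurs and $e$ is active, $e$ is accepted. Finally,
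$$\Pr[H_e]=bh\ge(1-2\varepsilon)(1-4\varepsilon)\ge1-\frac6{\sqrt k}.$$
Elements of $F$ have the same guarantee by induction. The reduction at the end of Section 2 then gives the prophet inequality, which proves Theorem 3. ∎
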